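\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{One Landscape, Every Fragility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within the Adam-Gibbs relation, the number, depth and shape of the minima of the potential energy landscape do not fix the fragility. Barrier heights have been proposed as the missing information. We prove that they are not sufficient either. We construct short-range rotor models on the square lattice that all have the same minima, the same saddles of every order, the same Hessians, the same barrier between any two minima and the same thermodynamics. All follow ordinary Langevin dynamics. For any convex function $g$ that grows at least as $\beta^{1+\epsilon}$ and obeys $g'\ln^4g=o(g)$, one of these models has $\ln\tau=[1+o(1)]\,g(1/T)$ at low temperature. The law holds for the $\alpha$-relaxation time, the integrated time and the inverse spectral gap. A single landscape therefore supports the whole range of fragilities. The Adam-Gibbs relation is not assumed.
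\end{abstract}
\maketitle

\section{Introduction}

The potential energy landscape (PEL) describes a glass former through the minima of its potential energy and the saddles that separate them \cite{Goldstein,SW}. One of its long-standing aims is to predict the fragility, which measures how far the growth of the relaxation time departs from the Arrhenius law. Early attempts used the Adam-Gibbs relation \cite{AG} to express the fragility through the statistics of the minima \cite{Speedy,Sastry}.

Ruocco, Sciortino, Zamponi, De Michele and Scopigno \cite{RSZDS} showed that these statistics are not enough. At fixed configurational entropy, any fragility is obtained by changing the constant ${\cal E}$ in $\ln(\tau/\tau_\infty)={\cal E}/T\Sigma$. Their argument assumes this relation and treats ${\cal E}$ as a free parameter. They considered it likely that ${\cal E}$ follows from further properties of the PEL, such as the barriers between minima. Saddles and barriers have indeed been related to fragility in mean-field models \cite{PRZ}, in phenomenological theory \cite{Cavagna} and in simulations \cite{Grigera,Coslovich}. The working hypothesis is then
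\[
\mbox{minima}\ +\ \mbox{saddles}\ +\ \mbox{barrier heights}\ \Longrightarrow\ \mbox{fragility}.
\]

This hypothesis has been questioned. Berthier and Garrahan \cite{BG} argued that a topographic description misses the real-space organization of the dynamics. Kinetically constrained models \cite{HT} and swap algorithms \cite{Swap} change the relaxation at fixed energy function, but they do so by changing the dynamical rules. The closest examples with fixed rules are the square and triangular plaquette models, which have the same free energy and are respectively strong and fragile \cite{NM,Garrahan,JG}. For the triangular model, Bartholdi, Hartarsky and Mitrofanov \cite{BHM} recently proved $e^{\beta^2/C}/C\le\tau\le Ce^{e^{C\beta}}$. Slow dynamics with trivial thermodynamics has also been proved on expander graphs \cite{HGL}. In the plaquette models, however, the difference in fragility comes from a difference in barriers, so they do not test the hypothesis above.

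Here we show that the hypothesis fails for short-range Hamiltonians. We keep fixed the dynamical rule, all stationary points and all barriers, and we prescribe the relaxation law, including its leading constant. We first recall the measures of fragility and introduce the family of landscapes. We then state and prove the main result, and finally discuss which information the topography leaves out.

\section{Fragilities}

\subsection{Relaxation times}

We place three angles, or rotors, in each cell of $\mathbb Z^2$. They evolve by
\begin{equation}
d\theta_x=-\partial_xV\,dt+\sqrt{2T}\,dW_x .\label{lang}
\end{equation}
We set $k_B=1$, $\beta=1/T$ and $q=e^{-\beta}$. For smooth finite-range interactions this process is well defined and reversible with respect to the Gibbs state \cite{HS81}. Its Dirichlet form is ${\cal D}(f)=T\langle|\nabla f|^2\rangle$. Our potentials have a quenched structure whose law is translation invariant, and a bar denotes the average over it.

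Let $\sigma\in[0,1]$ be the smooth variable, defined below, that indicates which well is occupied by the first rotor of the cell at the origin. Its normalized correlation function is
\[
\Gamma(t)=\overline{\langle\sigma(t)\sigma(0)\rangle-\langle\sigma\rangle^2}\,\Big/\,\overline{\Var\,\sigma}.
\]
We consider three times:
\begin{description}
\item{i)} the structural time $\tau_\alpha$, defined by $\Gamma(\tau_\alpha)=u$ for any fixed $u\in(0,1)$;
\item{ii)} the integrated time $\tau_{\rm int}=\int_0^\infty\Gamma\,dt$;
\item{iii)} the inverse spectral gap $\tau_{\rm rel}$, the least constant such that $\Var f\le\tau_{\rm rel}{\cal D}(f)$ for all smooth local $f$ and all realizations of the structure.
\end{description}
By reversibility $\Gamma$ is decreasing and $0\le\Gamma(t)\le e^{-t/\tau_{\rm rel}}$. Therefore
\begin{equation}
u\,\tau_\alpha\le\tau_{\rm int}\le\tau_{\rm rel}.\label{order}
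\end{equation}

\subsection{Indexes of fragility}

Speedy's index \cite{Speedy} is $m_S=d\ln\ln\tau/d\ln\beta$, and equals one for an Arrhenius law. We use its mean over an octave,
\[
\bar m(\beta)=\log_2\frac{\ln\tau(\beta)}{\ln\tau(\beta/2)} .
\]
The index of Richert and Angell \cite{RA} is $F_{1/2}=2T_g/T^*-1$, where $\ln\tau(T^*)=\frac12\ln\tau(T_g)$. Our results are asymptotic, so we evaluate both indexes in the limit where the time that defines $T_g$ is large.

\section{Models of landscape}

\subsection{Independent double wells}

Put $\delta=\pi/32$. Fix a smooth $2\pi$-periodic function $v$ with exactly four stationary points, all nondegenerate. The minima $v(0)=0$ and $v(\pi)=1$ have equal curvature, and the maxima are $v(\pm\pi/2)=B=7$. We require $v\ge6$ at all points whose distance from both minima is at least $\delta$. The reference potential is
\[
V_0(\varphi)=\sum_xv(\varphi_x).
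\]
With ${\cal N}$ rotors it has $\binom{\cal N}{E}$ minima of energy $E$, all of the same shape. This is the binomial, or logarithmic, landscape of Ref.~\cite{RSZDS}. Kramers' law gives $\ln\tau\simeq(B-1)\beta$, so the reference system is strong.

\subsection{Wired models}

Let $I=(\pi/4-\delta,\pi/4+\delta)$. Fix a smooth function $\chi$ from the circle to $[0,1]$ with these properties:
\begin{description}
\item{i)} $\chi(\theta+\pi)=1-\chi(\theta)$;
\item{ii)} $\chi=0$ on $[-3\pi/4+\delta,\pi/4-\delta]$;
\item{iii)} $\chi$ is strictly increasing on $I$, with $\chi'\ge1$ at the points of $I$ where $1/8\le\chi\le7/8$.
\end{description}
We call $\chi(\theta_x)$ the {\it readout} of rotor $x$. The variable $\sigma$ above is such a readout. A readout is {\it decided} if it equals 0 or 1. It is undecided exactly on the arcs $Z=I\cup(I+\pi)$.

A {\it wiring} gives each rotor $x$ at most three parents, in its own cell or the eight surrounding ones, without directed cycles. It also gives $x$ a Boolean rule $b_x$, which we extend multilinearly to arguments in $[0,1]$. The potential is
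\begin{equation}
V(\theta)=\sum_xv\big(\theta_x-F_x(\theta)\big),\qquad
F_x=\pi\,b_x\big(\chi(\theta_y):y\mbox{ parent of }x\big).\label{V}
\end{equation}
The interactions are smooth, of short range, independent of temperature and of finitely many types. Writing the history of a noisy automaton as a Gibbs state is a classical device \cite{LMS}. We use a smooth version because it leaves the landscape unchanged.

\begin{proposition}\label{same}
Take any wiring and any finite region, with the readouts of parents outside the region set to zero. The map $\Psi:\theta\mapsto\varphi$, $\varphi_x=\theta_x-F_x(\theta)$, is a volume-preserving diffeomorphism of the torus, and $V=V_0\circ\Psi$. On the cube of half-side $7\pi/32$ centered at any stationary point of $V$, the map $\Psi$ is a translation.
\end{proposition}

\pf Order the rotors so that parents come first. The Jacobian of $\Psi$ is then triangular with unit diagonal, and $\theta_x=\varphi_x+F_x(\theta)$ gives a smooth inverse recursively. The stationary points of $V$ are the preimages of those of $V_0$, at which every $\varphi_x$ is a multiple of $\pi/2$.

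Within distance $\pi/4-\delta=7\pi/32$ of a multiple of $\pi/2$, the function $\chi$ is constant and equal to 0 or 1. By induction along the ordering, at a stationary point every $F_x$ is 0 or $\pi$ and every $\theta_x$ is a multiple of $\pi/2$. Hence all the $F_x$ are constant on the cube. \done

\subsection{Summary of the models}

By Proposition~\ref{same}, in every finite region all wirings share the following data.
\begin{description}
\item{i)} The stationary points, with their number, energies and orders.
\item{ii)} The Hessian and all anharmonic coefficients at each stationary point.
\item{iii)} The barrier between any two minima, that is, the least possible maximum of $V$ along a path joining them. Indeed $\Psi$ maps paths to paths and preserves the energy.
\item{iv)} The topology of all sublevel sets, and hence the disconnectivity graph \cite{BK}.
\item{v)} The density of states and the free energy at every temperature.
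\end{description}
In particular, the enumeration function of the minima and their vibrational free energies coincide, and so does the configurational entropy computed from them.

The proposition also describes the Gibbs state. The $\varphi_x$ are independent with density $\rho\propto e^{-\beta v}$, and the angles are generated from them, parents first. We call $\varphi_x$ {\it quiet} if it is within $\delta$ of 0, a {\it flip} if it is within $\delta$ of $\pi$, and {\it irregular} otherwise. Laplace's method gives
\begin{equation}
cq\le P({\rm flip})\le Cq,\qquad P({\rm irregular})\le C\sqrt\beta\,q^6,\qquad \max\rho\le C\sqrt\beta .\label{lap}
\end{equation}
Moreover $\max\rho/\min\rho=e^{B\beta}$. From now on $\beta$ is large. The positive constants $c$ and $C$ may change from line to line, and do not depend on $\beta$ or on any size.

\section{Fragility and barrier heights}

\subsection{Can minima and barriers determine the fragility?}

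They cannot, in the following strong sense.

\begin{theorem}\label{main}
Let $g$ be a convex, continuously differentiable function on a half-line. Suppose that, for some $\epsilon>0$ and as $\beta\to\infty$,
\begin{equation}
g(\beta)\ge\beta^{1+\epsilon},\qquad g'(\beta)\ln^4g(\beta)=o\big(g(\beta)\big).\label{hyp}
\end{equation}
Then there is a wiring of $\mathbb Z^2$, with translation-invariant law, such that
\[
\lim_{\beta\to\infty}\frac{\ln\tau(\beta)}{g(\beta)}=1
\]
for each of $\tau=\tau_\alpha,\ \tau_{\rm int},\ \tau_{\rm rel}$.
\end{theorem}

Table~\ref{tab} lists some consequences. Every value of $\bar m$ in $[1,\infty]$, and every value of $F_{1/2}$ in $[0,1]$, occurs on the same landscape.

\begin{table}[h]
\begin{tabular}{l|ccc}
\hline
Model & $\ln\tau$ & $\lim\bar m$ & $\lim F_{1/2}$\\ \hline
independent wells & $(B-1)\beta$ & 1 & 0\\
parabolic law & $A\beta^2$ & 2 & $\sqrt2-1$\\
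power law, $m>1$ & $A\beta^m$ & $m$ & $2^{1-1/m}-1$\\
faster than any power & $\exp(\beta^{1/6})$ & $\infty$ & 1\\ \hline
\end{tabular}
\caption{Relaxation laws of models with identical stationary points and barriers. The constant $A>0$ is arbitrary.}\label{tab}
\end{table}

The construction uses chains of rotors in which each rotor copies the previous one. A chain of length $L$ transmits a bit with error probability about $qL$. We assemble such chains into a circuit whose state can change only through $\kappa$ simultaneous errors. It relaxes in a time about $(qL)^{-\kappa}$, which is a straight line $\kappa(\beta-\ln L)$ in the Arrhenius plot. We choose these lines tangent to $g$, and we use the circuits to pin the rotors that we observe.

\subsection{Circuits with a prescribed barrier}

A {\it circuit} is a finite acyclic directed graph. Its edges are called wires, and each vertex, or junction, has at most two incoming and two outgoing wires. The parents of a wire are the wires entering the junction where it starts. Each wire thus has at most two parents and two children. Each wire $e$ carries a bit $\zeta_e$ and has a Boolean rule $b_e$ of the bits of its parents. It is {\it faulty} if $\zeta_e\ne b_e$.

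A state $\zeta$ is determined by its set of faults, whose size we call $r(\zeta)$. Let $\zeta^0$ be the state without faults, and $\zeta^e$ the state whose only fault is $e$. Let $H(\zeta,\zeta')$ be the least possible maximum of $r$ along a path from $\zeta$ to $\zeta'$ that changes one bit at a time.

\begin{lemma}\label{circ}
For every integer $\kappa\ge2$ there is a circuit with $N$ wires and a wire $e_*$ such that
\begin{equation}
H(\zeta^0,\zeta^{e_*})=\kappa,\qquad H(\zeta,\zeta^0)\le r(\zeta)+\kappa\quad\mbox{for all }\zeta .\label{depth}
\end{equation}
The number $N$ is nondecreasing in $\kappa$, and $\kappa\le N\le C\kappa\ln^3\kappa$.
\end{lemma}

\pf Let $K(N)$ be the maximum of $H(\zeta^0,\zeta^e)$ over all circuits with $N$ wires and all $e$.

{\it Step 1: every circuit with $N$ wires obeys $H(\zeta,\zeta^0)\le r(\zeta)+K(N)$.} Consider the states with fault sets $S$ and $S\cup\{e\}$. Negating the rules of the wires in $S$ gives another circuit, in which these states have no fault and one fault. They are therefore joined by a path with at most $K(N)$ faults in the new circuit, hence at most $|S|+K(N)$ in the old one. Now remove the faults of $\zeta$ one at a time.

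{\it Step 2: $K(1)=1$ and $K(N+1)\le K(N)+1$.} Delete a wire without children and follow an optimal path in the smaller circuit. The deleted wire adds at most one fault, and its bit can be set at the end.

{\it Step 3: large barriers.} We adapt the recursive ``phase king'' protocol for agreement among faulty processors \cite{BGP,CW}. Let $n=256\cdot2^k$. A word of $n$ bits is {\it near} $s\in\{0,1\}$ if at most $n/16$ of its bits differ from $s$. We construct a circuit $D_n$, with $n$ inputs and $n$ outputs, that has two properties whenever it contains fewer than $2^k$ faults:
\begin{description}
\item{(A)} for any input, the output is near 0 or near 1;
\item{(B)} if the input is near $s$, so is the output.
\end{description}

Batcher's network \cite{Batcher} sorts $n$ bits, ones first, with $O(n\ln^2n)$ comparators $(a,b)\mapsto(a\vee b,a\wedge b)$. Changing one input of a comparator changes one output, so each fault alters at most one bit of the sorted word. The module $S_i$ sorts its input, keeps the $i$th of eight equal blocks and copies that block eight times. Let $y$ be the fraction of ones in the input. Without faults, $S_i$ gives all ones if $y\ge i/8$ and all zeros if $y\le(i-1)/8$. Each fault, including a fault in copying the input, alters at most eight output bits.

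For $k=0$, let $D_n$ sort its input and copy a middle bit to all outputs. For $k\ge1$, define a {\it phase} acting on a word $w$ as follows. Compute $S_2(w)$, $S_4(w)$ and $S_7(w)$. Feed half of $S_4(w)$ into a copy of $D_{n/2}$, the king, and duplicate its output to get a word $Y$. Let $w'$ be the bitwise majority of $S_2(w)$, $S_7(w)$ and $Y$. The phase outputs $S_4(w')$.

Suppose that a phase contains $r<n/256$ faults. If $w'$ is within $n/4$ bits of a constant word, the output is within $8r<n/16$ bits of that word. If $w$ is near $s$, then $S_2$ and $S_7$ both give $s$ up to $8r$ errors each, and $w'$ has at most $17r<n/4$ errors. So a phase preserves nearness to $s$, whatever the king does.

Suppose in addition that the king contains fewer than $2^{k-1}$ faults, and let $w$ be arbitrary. By (A), $Y$ is within $n/16+r$ bits of a constant word. There are three cases.
\begin{description}
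\item{i)} If $y\ge1/2$, the king's input has at most $8r<n/32$ zeros. By (B), $Y$ gives 1, and so does $S_2$.
\item{ii)} If $y\le3/8$, then in the same way $Y$ gives 0, and so does $S_7$.
\item{iii)} Otherwise $S_2$ gives 1 and $S_7$ gives 0, so the majority follows $Y$.
\end{description}
In each case $w'$ is within $n/16+18r<n/4$ bits of a constant word, and the output is near 0 or near 1.

Let $D_n$ consist of two phases in series. With fewer than $2^k$ faults, at least one of the two kings has fewer than $2^{k-1}$. Properties (A) and (B) follow. The number of wires obeys $|D_n|=2|D_{n/2}|+O(n\ln^2n)$, so it is $O(n\ln^3n)$.

Now feed all inputs of $D_n$ with copies of one wire $e$ whose rule is the constant 0. By (B), the output is near 0 in $\zeta^0$ and near 1 in $\zeta^e$. Any path between these states visits one whose output is near neither. By (A), that state has at least $2^k$ faults. Hence $K(N)\ge2^k$ for some $N\le C2^k(k+1)^3$.

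{\it Step 4.} Take the least $N$ with $K(N)\ge\kappa$. Step 3 bounds $N$, and Step 2 gives $K(N)=\kappa$. A circuit attaining this maximum satisfies (\ref{depth}) by Step 1. \done

\subsection{The lattice model}

For integers $j\ge j_0$, with $j_0$ large, put
\[
s_j=g'(j),\qquad a_j=j-\frac{g(j)}{s_j},\qquad \kappa_j=\lfloor s_j\rfloor,\qquad L_j=\lceil e^{a_j}\rceil .
\]
By convexity $s_j$ and $a_j$ are nondecreasing, and
\begin{equation}
s_j(\beta-a_j)\le g(\beta),\label{tan}
\end{equation}
with equality at $\beta=j$. The first condition in (\ref{hyp}) gives $s_j\ge cj^\epsilon$. Then (\ref{tan}) at fixed $\beta$ shows that $a_j\to\infty$. The second condition says that the derivative of $\ln^5g$ tends to zero, so $\ln g=o(\beta^{1/5})$. Since $s_j\le g(a_j+1)$, we obtain
\begin{equation}
\ln j=O(\ln s_j),\qquad \ln s_j=o(a_j).\label{sa}
\end{equation}

{\it Rails.} The first rotor of each cell has as its parent the first rotor of the cell to its left, with the identity rule. Each row thus contains an infinite chain, which we call a rail.

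{\it Anchors.} An anchor of level $j$ is a lattice copy of the circuit of Lemma~\ref{circ} for $\kappa=\kappa_j$. Write $N=N_j$ and $L=L_j$. Number the junctions $0,1,\dots$, fewer than $2N$ being the largest label, so that wires go from lower to higher numbers. Put junction $i$ at $(iL,2i)$. Consider the wire that leaves $i$ as its outgoing wire $\lambda\in\{0,1\}$ and enters $i'$ as its incoming wire $\lambda'\in\{0,1\}$. It first runs through the second rotors of row $2i+\lambda$, from column $iL$ to column $i'L+\lambda'$. It then runs through the third rotors of that column, up to row $2i'$.

Distinct wires use distinct rows and distinct columns, so they share no rotor. Their lengths lie between $L$ and $4NL$, and the anchor fits in a rectangle of sides $w_j=2NL$ and $h_j=4N$. Similar subdivisions are used to embed error-correcting codes in lattices \cite{LWH}.

The first rotor of wire $e$ applies $b_e$ to the last rotors of the parent wires. Every other rotor copies its predecessor. There is one exception: the first rotor of $e_*$ also reads the rail rotor in its own cell, and adds that bit to $b_{e_*}$ modulo 2. We say that the anchor is attached at this rail rotor.

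{\it Placement.} Put rectangles of level $j$ on the lattice generated by $(j^2w_j,1)$ and $(0,h_j)$. Shift this array by a uniformly random vector, independently for each $j$. Rectangles of one level are disjoint, and their attachment points recur along every rail with period
\[
R_j=j^2w_jh_j=8j^2N_j^2L_j .
\]
Discard each rectangle that meets a rectangle of a higher level, and build an anchor in each remaining one. Unused rotors have $F_x=0$. The sides $w_j$ and $h_j$ are nondecreasing, so a given rectangle of level $j$ is discarded with probability at most
\begin{equation}
\sum_{i>j}\frac{(2w_i)(2h_i)}{i^2w_ih_i}\le\frac4j .\label{disc}
\end{equation}

This defines the wiring. In equilibrium the rails are independent stationary Markov chains, and each anchor is generated from its rail. The anchors do not affect the static law of the rails.

\subsection{Transmission along a wire}

Consider a chain $\theta_1=F+\varphi_1$, $\theta_{i+1}=\pi\chi(\theta_i)+\varphi_{i+1}$, with input $F\in[0,\pi]$. Let $Q(\cdot|F)$ be the law of the last readout $\chi(\theta_\ell)$.

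\begin{lemma}\label{wire}
If $\ell\ge\beta^2$, then for all $F$ and $s\in\{0,1\}$,
\begin{align}
Q\big((0,1)\,|\,F\big)&\le q^4,\label{qa}\\
Q(\{s\}|F)&\ge c\min(1,q\ell),\label{qb}\\
Q(\{s\}|\pi s)&\ge\max(c,\,1-Cq\ell).\label{qc}
\end{align}
\end{lemma}

\pf A decided readout is copied by a quiet $\varphi$ and negated by a flip. Let $n=\lceil20\beta\rceil$. If the last readout is undecided and the last $n-1$ variables $\varphi_i$ are not irregular, then the last $n$ angles all lie in $Z$.

Fix a $\varphi$ that is not irregular. If $\pi\chi(\theta)+\varphi\in Z$, then $\chi(\theta)\in(3/16,5/16)$, where $|\chi'|\ge1$. The function $\chi$ is injective on each of the two arcs of $Z$. So the preimage of a subset of $Z$ under $\theta\mapsto\pi\chi(\theta)+\varphi$ has at most $2/\pi$ times its length. Given the later $\varphi_i$, the angle $\theta_{\ell-n+1}$ must therefore fall in a set of length at most $4\delta(2/\pi)^{n-1}$. Its conditional density is at most $C\sqrt\beta$. The readout is thus undecided with probability at most $Cn\sqrt\beta q^6+C\sqrt\beta(2/\pi)^{n-1}\le q^4$. This proves (\ref{qa}), in fact for every $\ell\ge n$.

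Next consider the last $\ell'=\lfloor\min(\ell/2,1/q)\rfloor$ steps. The readout before them is decided with probability at least $1/2$. By (\ref{lap}), these steps are all quiet with probability at least $c$. They consist of one flip and $\ell'-1$ quiet steps with probability at least $cq\ell'$. The two events give opposite readouts, which proves (\ref{qb}).

Finally, the whole chain is quiet with probability at least $(1-Cq)^\ell$. Together with (\ref{qb}), this gives (\ref{qc}). \done

For an anchor, let $z_e$ be the last readout of wire $e$. The law $\mu$ of $z=(z_e)$ is the product of the kernels $Q_e$, each with the input supplied by the parents of $e$. Set
\[
p=\min(1,qL).
\]
If $L\ge\beta^2$, each bit value has conditional probability at least $cp$, whatever the input. If the input is decided, the correct bit has probability at least $c$, and the other outcomes have total probability at most $CNp$.

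\subsection{Upper bound on the relaxation time}

For a law on a product space, let $\gamma$ be the least constant in
\[
\Var f\le\gamma\sum_x\langle\Var_xf\rangle ,
\]
where $\Var_x$ is the variance over coordinate $x$ with the others fixed. A product law has $\gamma\le1$. More generally, for independent subsystems $\gamma$ is at most the largest of their constants. We use four standard facts, and recall the short proofs where needed.

{\it (a) Bounded perturbations} \cite{HS87}. If the ratio of two densities lies between $e^{-U}$ and $e^U$, their constants differ by a factor at most $e^{2U}$. The conditional law of one rotor is within a factor $e^{C\beta}$ of the uniform law. Hence $\sum_x\langle\Var_xf\rangle\le e^{C\beta}{\cal D}(f)$, and it suffices to bound $\gamma$.

{\it (b) Dobrushin's condition} (Theorem 2.1 of Ref.~\cite{Wu}). Let $c_{xy}$ be the largest total variation change in the conditional law of $x$ caused by changing $y$. If $\sum_yc_{xy}\le1/2$ for all $x$, then $\gamma\le2$.

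{\it (c) Thin blocks} (compare Ref.~\cite{BKMP}). Let $W$ consist of at most three wires, with the exterior frozen. Then $\gamma\le|W|e^{C\beta}$.

To see this, order the rotors wire by wire. Take two independent samples, and let $\theta^{(i)}$ have its first $i$ coordinates from one and the rest from the other. Only boundedly many terms of $V$ involve rotor $i$ or join earlier rotors to later ones. Removing them changes the density by a factor at most $e^{C\beta}$ and makes the three parts independent. So $\langle[f(\theta^{(i)})-f(\theta^{(i-1)})]^2\rangle\le e^{C\beta}\langle\Var_if\rangle$. Summing over $i$ with the Cauchy-Schwarz inequality gives the claim.

{\it (d) Two scales.} Divide the rotors into groups $G_e$, and let $z_e$ be a function of $G_e$. Suppose that the groups are independent given $z$. Suppose also that $z_e$ affects only the conditional laws of $G_e$ and of its children. Let $W_e$ be the union of these groups, and assume that each rotor lies in at most three of the $W_e$. Then
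\begin{equation}
\gamma\le3(1+\gamma_z)\gamma_W .\label{two}
\end{equation}
Here $\gamma_z$ is the constant of the law of $z$, and $\gamma_W$ is the largest constant of a block $W_e$ with frozen exterior.

To prove this, write $\Var f=\langle\Var(f|z)\rangle+\Var\langle f|z\rangle$. Conditional independence bounds the first term by $\sum_e\langle\Var_{W_e}f\rangle$. Let $f_e$ be the conditional mean of $f$ given the exterior of $W_e$. Then $\langle f_e|z\rangle$ does not depend on $z_e$, so
\[
\big\langle\Var_e\langle f|z\rangle\big\rangle\le\langle(f-f_e)^2\rangle=\langle\Var_{W_e}f\rangle .
\]
This bounds the second term and gives (\ref{two}).

\begin{lemma}\label{anchor}
Let $\ell_0=\lceil\beta^2e^\beta\rceil$. An anchor whose rail readout is frozen at zero satisfies
\[
\ln\gamma\le\begin{cases}
C\beta, & L\ge\ell_0,\\
\kappa(\beta-\ln L)_++CN\ln N+C\beta, & \beta^2\le L<\ell_0,\\
CN\beta, & L<\beta^2 .
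\end{cases}
\]
A single chain of any length satisfies $\ln\gamma\le C\beta$.
\end{lemma}

\pf {\it Long wires.} Cut each wire into segments with lengths between $\ell_0$ and $2\ell_0$. Use the segments as groups in (d), and their last readouts as $z$. By (c), $\gamma_W\le e^{C\beta}$.

By (\ref{qb}), every stretch of $\lceil e^\beta\rceil$ rotors ends with readout 0 with probability at least $c$, whatever its input. Two copies of a segment with different inputs can thus be coupled before the last rotor, except with probability $e^{-c\beta^2}$. The last angle has a density that is a mixture of translates of $\rho$. Therefore
\[
Q(\cdot|F)\le\big(1+e^{B\beta-c\beta^2}\big)\,Q(\cdot|F')\quad\mbox{for all }F,F'.
\]
Each $z_e$ interacts with at most five others, so (b) gives $\gamma_z\le2$. The same argument covers a single chain of length at least $\ell_0$, and (c) covers a shorter one.

{\it Short wires.} In the two remaining cases we use the wires themselves as groups, so that $\gamma_W\le Ne^{C\beta}$. We always have $Q(\cdot|F)\le e^{B\beta}Q(\cdot|F')$. Thus $\mu$ is within a factor $e^{BN\beta}$ of a product law, and (a) gives the third bound.

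{\it Intermediate wires.} Let $f$ be a function of $z$, and put $D=\sum_e\langle\Var_ef\rangle$. Number the wires with parents first. Let $z^{[i]}$ be obtained from $z$ by setting to 0 every undecided entry of index greater than $i$. Thus $z^{[N]}=z$, and $z^{[0]}$ is a state of the circuit.

We claim that the law of $z^{[i]}$ is at most $2^N\mu$. Condition on $z_1,\dots,z_i$, fix the later bits of $z^{[i]}$, and fix the set $J$ of entries that were rounded. By (\ref{qa}), the probability of this event is at most $q^{4|J|}$ times the product of the kernels of the later wires that are neither in $J$ nor children of $J$. By (\ref{qb}), the conditional $\mu$-probability of the same bits is at least $(cp)^{3|J|}$ times the same product. Since $q^4\le(cp)^3$, summing over $J$ proves the claim.

When the children of wire $i$ are decided, the value $z_i=0$ has conditional probability at least $(cp)^3\ge cq^3$ given all other entries. For a law with an atom of mass $m$ at 0 we have $\langle[f-f(0)]^2\rangle\le(1+1/m)\Var f$. Hence
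\[
\big\langle[f(z^{[i]})-f(z^{[i-1]})]^2\big\rangle\le C2^Nq^{-3}\langle\Var_if\rangle ,
\]
and summing gives
\begin{equation}
\big\langle[f(z)-f(z^{[0]})]^2\big\rangle\le C^Nq^{-3}D.\label{round}
\end{equation}

It remains to compare the states of the circuit with $\zeta^0$. We use optimal paths, as in Ref.~\cite{HS88}. Two states that differ in one bit satisfy
\[
\min\{\mu(\zeta),\mu(\zeta')\}\,[f(\zeta)-f(\zeta')]^2\le2D.
\]
A state $\zeta$ with $r$ faults has $\mu(\zeta)\le(CNp)^r$. By (\ref{depth}), it is joined to $\zeta^0$ by a self-avoiding path of at most $2^N$ steps whose states all have weight at least $c^Np^{r+\kappa}$. Therefore
\[
\mu(\zeta)[f(\zeta)-f(\zeta^0)]^2\le(CN)^Np^{-\kappa}D .
\]
Sum this over the $2^N$ states, and use the claim for $i=0$ together with (\ref{round}). Since $\Var f\le\langle[f-f(\zeta^0)]^2\rangle$, we find $\gamma_z\le(CN)^Nq^{-3}p^{-\kappa}$. Equation (\ref{two}) gives the second bound. \done

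We now bound the constants $\gamma_j$ of all levels at a given $\beta$. If $L_j\ge\ell_0$, then $\ln\gamma_j\le C\beta=o(g)$. If $L_j<\beta^2$, then $a_j\le2\ln\beta$, and (\ref{sa}) gives $N_j\le\beta^{o(1)}$. Hence $\ln\gamma_j\le\beta^{1+o(1)}=o(g)$.

In the intermediate case, the term $\kappa_j(\beta-\ln L_j)_+$ is at most $g(\beta)$ by (\ref{tan}). To control $N_j\ln N_j$, put $G=\ln g(\beta)\ge\ln\beta$ and fix $M\ge1$. The derivative of $\ln^5g$ tends to zero, so $g(\beta+MG^4)\le2g(\beta)$ for large $\beta$. We also have $a_j\le\beta+2\ln\beta\le\beta+MG^4/2$. Applying (\ref{tan}) at $\beta+MG^4$ gives
\[
s_j\le\frac{4g(\beta)}{MG^4},\qquad N_j\ln N_j\le Cs_j\ln^4s_j\le\frac{Cg(\beta)}M .
\]
Since $M$ is arbitrary, $\sup_j\ln\gamma_j\le[1+o(1)]g(\beta)$.

Finally we include the rails. Different rails, with their anchors, are independent, and so are the unused rotors. It therefore suffices to treat a finite stretch of one rail with its anchors. By (a), we may freeze the parent of its first rotor at a cost $e^{C\beta}$.

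Apply (d), taking as a group one rail rotor with the anchor attached to it, if any, and taking as $z$ the rail angles. The law of $z$ is that of a single chain, so $\gamma_z\le e^{C\beta}$. Given $z$, each group depends only on its own angle, so the blocks are the groups. By (a), $\gamma_W\le e^{C\beta}\max(1,\sup_j\gamma_j)$. We conclude that, for every realization,
\begin{equation}
\ln\tau_{\rm rel}\le[1+o(1)]\,g(\beta).\label{upper}
\end{equation}

\subsection{Lower bound on the relaxation time}

Take $j=\lfloor\beta\rfloor$ and drop the index $j$ from $N$, $L$, $\kappa$ and $R$. By (\ref{sa}), $L\ge\beta^2$. By (\ref{hyp}),
\[
\beta-\ln L\ge g(j)/s_j-1\gg\ln^4g(j),\qquad \ln(jN)=O(\ln g(j)).
\]
Hence $p=qL$, and both $N^2p$ and $qR$ tend to zero. By (\ref{disc}), with probability at least $1-4/j$ an anchor of level $j$ is attached to the rail through the origin, within distance $R$ of it. Suppose that this is the case.

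Let ${\cal A}$ be the set of circuit states that can be reached from $\zeta^{e_*}$ through states with fewer than $\kappa$ faults. By (\ref{depth}), ${\cal A}$ contains $\zeta^{e_*}$ and does not contain $\zeta^0$. Let $h(\theta)\in[0,1]$ be the multilinear extension of the indicator of ${\cal A}$, evaluated at the readouts $z$ of this anchor. We show that $h$ is close to $\sigma$ and that it evolves slowly.

Except with probability $q^4+CqR$, the rail has the same decided readout $\sigma$ at the origin and at the attachment point. Except with a further probability $CN^2p$, all wires transmit their inputs correctly. Then $z=\zeta^0$ if $\sigma=0$, and $z=\zeta^{e_*}$ if $\sigma=1$. In both cases $h=\sigma$, so
\begin{equation}
\langle(h-\sigma)^2\rangle=o(1).\label{close}
\end{equation}

Next, $|\nabla h|^2\le CN$ everywhere. Let $J$ be the set of wires with undecided readout. Consider the face of the cube $\{0,1\}^N$ obtained by giving arbitrary bit values to the entries in $J$. Since $\chi'$ vanishes outside $Z$, we have $\nabla h=0$ unless this face meets both ${\cal A}$ and its complement. In that case the face contains a neighbor of ${\cal A}$ outside ${\cal A}$, and such a state has at least $\kappa$ faults.

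Let $J'$ be the set of faulty wires other than $e_*$, the wires of $J$ and their children. Every state of the face has at most $1+3|J|+|J'|$ faults. So $\nabla h\ne0$ requires $3|J|+|J'|\ge\kappa-1$. By Lemma~\ref{wire}, applied with parents first, a given pair $(J,J')$ of this kind has probability at most
\[
q^{4|J|}(CNp)^{|J'|}\le(CNp)^{\kappa-1}.
\]
There are at most $3^N$ pairs, so ${\cal D}(h)\le CN3^N(CNp)^{\kappa-1}$. Taking logarithms,
\begin{equation}
-\ln{\cal D}(h)\ge(s_j-2)\Big(\frac{g(j)}{s_j}-1\Big)-Cs_j\ln^4s_j=[1-o(1)]\,g(\beta).\label{slow}
\end{equation}
In the last step we used (\ref{hyp}), which also gives $g(j)/g(\beta)\to1$.

Reversibility gives $\langle[h(t)-h(0)]^2\rangle\le2t\,{\cal D}(h)$. With (\ref{close}) and stationarity, this yields
\[
\langle[\sigma(t)-\sigma(0)]^2\rangle\le o(1)+6t\,{\cal D}(h).
\]
The realizations without a nearby anchor add at most $4/j$ to the average of the left side. The variance of $\sigma$ is the same in all realizations, and is at least $c$ by (\ref{qb}). Hence, for every $\eta>0$,
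\[
\Gamma\big(e^{(1-\eta)g(\beta)}\big)\to1 .
\]
Thus $\ln\tau_\alpha\ge[1-o(1)]g$. Together with (\ref{order}) and (\ref{upper}), this proves Theorem~\ref{main}. \done

The last limit shows that the slow process is not a small tail. It carries asymptotically the whole decay of $\Gamma$.

\subsection{Fragile-to-strong crossovers}

Using the Adam-Gibbs relation, Ref.~\cite{RSZDS} associated a return to strong behavior at low temperature with an exponentially degenerate ground state. Without that relation no degeneracy is needed.

Let $\beta_k=e^{k^2}$ for $k\ge2$. Take $g'(\beta)=\beta$, except that $g'$ stays equal to $\beta_k$ on $[\beta_k,k\beta_k]$ and then rises linearly to $2k\beta_k$ on $[k\beta_k,2k\beta_k]$. The function $g$ is convex, with $g'\le\beta$ and $g\ge c\beta^2/\sqrt{\ln\beta}$, so it satisfies (\ref{hyp}). Theorem~\ref{main} gives
\[
\bar m(\beta_k)\to2,\qquad \bar m(k\beta_k)\to1 .
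\]
This model passes from fragile to strong infinitely many times on cooling. In every finite region its ground state is unique.

\section{Discussion and Conclusion}

We have shown that the stationary points of a short-range potential, their local shapes and all the barriers between minima do not determine the fragility. This extends the conclusion of Ref.~\cite{RSZDS} from the minima to the saddles and barriers. It also replaces the Adam-Gibbs assumption by bounds on a specified microscopic dynamics.

The missing information is metric. Suppose that a volume-preserving map relates two potentials, and that its derivative and that of its inverse have norms at most $\Lambda$, uniformly in the volume. The variances then agree and the Dirichlet forms agree within a factor $\Lambda^2$. The two values of $\tau_{\rm rel}$ therefore agree within the same factor, and the asymptotic fragilities are equal. In our models the derivative of $\Psi$ is uniformly bounded, but that of $\Psi^{-1}$ is not.

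This suggests a simple picture. The low passes of the reference landscape are all still present. To use one of them, however, whole wires must move together through the arcs $Z$, and the available channel narrows exponentially with their length. The system prefers wider routes of higher energy. The picture agrees with the emphasis on real-space structure in Ref.~\cite{BG}, and with doubts about barrier-based descriptions of activation raised by simulations \cite{BBR}.

The order of limits matters. In a fixed finite region, the limit of $T\ln\tau_{\rm rel}$ as $T\to0$ depends only on the energies and barriers \cite{HKS}, and equals $B-1$ for every wiring. The topography thus controls a small system at very low temperature, but not the thermodynamic limit.

The result has limits. The models are designed for the purpose, and their structure is quenched and homogeneous only in law. The statement is asymptotic, and (\ref{hyp}) excludes a Vogel-Fulcher divergence at positive temperature. Steepest-descent paths, and hence basin boundaries far from the stationary points, depend on the metric and need not coincide between models. Finally, the Adam-Gibbs relation on this landscape would give $\ln\tau\propto e^\beta$, which none of the models of Theorem~\ref{main} obeys. Correlations between barriers and fragility may therefore still hold within a family of molecular liquids. Their derivation must use some property of those liquids beyond the stationary points and the barrier heights.

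\end{document}
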